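\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\title{$\mathbb{Q}$-Factorializations of Schubert Varieties\\ and Fiber Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{ex}[defi]{Example}
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem*{thmA}{Theorem \ref{main}}
\newtheorem*{thmB}{Theorem \ref{rect}}

\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tw}{\widetilde{w}}
\newcommand{\tu}{\widetilde{u}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\hX}{\widehat{X}}

\begin{document}
\maketitle

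\begin{abstract}
We show that the $\Q$-factorializations of a large class of Schubert varieties are in bijection with the vertices of an explicit polytope, and we construct each of them as a normalized orbit closure. This holds in every characteristic. The class contains the (co)minuscule Schubert varieties treated by Schmidt, those of $321$-avoiding permutations in all partial flag varieties, and those of Coxeter sortable elements in all types. Beyond the (co)minuscule case, $\Q$-factorializations need not be dominated by a Bott-Samelson resolution, and already in type $A$ every rational polytope appears in their classification.
\end{abstract}

\section{Introduction}

A $\Q$-factorialization of a normal projective variety $X$ is a projective birational morphism $Y \to X$ that contracts no divisor and whose source is normal and $\Q$-factorial. Every IH-small resolution is of this kind. For Schubert varieties such resolutions compute Kazhdan-Lusztig polynomials. They were constructed by Zelevinsky for Grassmannians in \cite{Zel83}, by Billey and Warrington for $321$-hexagon-avoiding permutations in \cite{BW01}, and in further cases by Larson in \cite{Lar19}.

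Schubert varieties are log Fano by \cite{AS14}. In characteristic $0$ it therefore follows from \cite{BCHM10} that $\Q$-factorializations exist and are finite in number, but this does not tell us what they are. Perrin determined the relative minimal models of complex minuscule Schubert varieties in \cite{Per07}. He used towers of fibrations through which the Bott-Samelson resolution factors (see also \cite{BK19}). Schmidt proved in \cite{Sch15} that, in any characteristic, every $\Q$-factorialization of a (co)minuscule Schubert variety is such a tower, given by an ordering of the peaks of a quiver. We extend this classification to a much larger class of Schubert varieties and make it a bijection.

Let $X(w) \subset G/P$ be a Schubert variety and $\tw = (\beta_1, \ldots, \beta_r)$ a reduced word for $w$. Our hypothesis is that $\tw$ is \emph{admissible} (see Definition \ref{admissible}). For $P = B$ this means that, after inserting letters that do not change the Schubert variety, no neighbor of a simple root $\beta$ occurs twice between two consecutive occurrences of $\beta$. Admissible words exist for all (co)minuscule Schubert varieties, for all $321$-avoiding permutations and any $P$, and for all Coxeter sortable elements and their inverses in $G/B$ (see Proposition \ref{families}).

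From the Cartan matrix and $\tw$ we define a family of polytopes $F(n)$, indexed by the points $n$ of a simplex. Their Minkowski integral $\Sigma(\tw)$ is a fiber polytope in the sense of \cite{BS92}, and its normal fan lies in $\operatorname{Cl}(X(w))_{\R}$. To each rational divisor class $a$ we attach a variety $\hX(a)$, the normalized closure of an explicit orbit of the maximal unipotent subgroup (see Section \ref{polytopes}).

\begin{thmA}
Let $X(w)$ be a Schubert variety with an admissible reduced word $\tw$, over any algebraically closed field. Then the $\Q$-factorializations of $X(w)$ are in bijection with the vertices of $\Sigma(\tw)$. A vertex corresponds to $\hX(a) \to X(w)$, where $a$ is any rational point in the interior of its normal cone.
\end{thmA}

In fact, the faces of $\Sigma(\tw)$ classify all normal projective modifications that contract no divisor. Thus $\Sigma(\tw)$ plays the role that the secondary polytope of \cite{GKZ94} plays for an affine toric variety. In particular, the classification does not depend on the characteristic. Example \ref{minuscule} recovers the theorem of \cite{Sch15}.

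The proof in \cite{Sch15} covers the effective cone by the nef cones of varieties dominated by the Bott-Samelson resolution. This is impossible in general. Instead, we show that every section of a Weil divisor on $X(w)$ is a \emph{sum} of sections of relatively nef divisors on the resolution. The tool for this is the Frobenius splitting of Mehta and Ramanathan \cite{MR85}. The order of a divisorial sheaf along any valuation then becomes the value of a linear program, and $F(n)$ is the feasible region of the dual program.

The next result shows how far the answer is from a list of orderings. Let $w_{p,q}$ be the permutation $(q+1, \ldots, q+p, 1, \ldots, q)$, and let $X(w_{p,q})$ be its Schubert variety in the full flag variety.

\begin{thmB}
\begin{enumerate}
\item The variety $X(w_{2,q})$ has exactly $q!$ $\Q$-factorializations. Only one of them is dominated by a Bott-Samelson resolution.
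\item Up to affine isomorphism, every rational polytope is a Minkowski summand of a face of $\Sigma(\tw_{q,q})$ for some $q$.
\item For every $d \geq 1$, some $X(w_{q,q})$ has a $\Q$-factorialization on which a Schubert divisor has Cartier index divisible by $d$.
\end{enumerate}
\end{thmB}

We do not obtain a classification for all Schubert varieties. Example \ref{D4} shows that, without admissibility, the normal fan of $\Sigma(\tw)$ need not describe the relative ample cones. We also do not determine which $\hX(a)$ are smooth or IH-small.

After fixing notation in Section 2, we introduce admissible words, the polytopes and the varieties $\hX(a)$ in Section 3. Section 4 contains the result on sections. Theorem \ref{main} is proved in Section 5 and Theorem \ref{rect} in Section 6.

\section{Notation}

The ground field $k$ is algebraically closed. We fix a simply connected semisimple group $G$, a Borel subgroup $B$ with unipotent radical $U$, and a maximal torus in $B$. The Weyl group is $W$ and the set of simple roots is $S$. For $\beta \in S$ we have the fundamental weight $\omega_\beta$, the minimal and maximal parabolic subgroups $P_\beta$ and $P^\beta$, and the subgroup $G_\beta$ generated by the root groups of $\pm\beta$. The line bundle $L(\lambda)$ on $G/B$ is globally generated for dominant $\lambda$, and $V(\lambda)$ is the Weyl module. We put $\rho = \sum_{\beta \in S} \omega_\beta$.

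Throughout, $P \supset B$ is a parabolic subgroup with simple roots $S_P$, and $W^P$ is the set of shortest representatives of $W/W_P$. For $w \in W^P$ the Schubert variety $X(w) = \overline{BwP/P}$ is normal. A \textbf{small modification} of $X(w)$ is a projective birational morphism from a normal variety to $X(w)$ that contracts no divisor. Small modifications are taken up to isomorphism over $X(w)$, and a divisor and its strict transform have the same name.

Picard groups are written additively. Vectors are compared coordinatewise, the unit vectors are $\varepsilon_i$, and linear forms are identified with vectors by the standard scalar product.

\section{Preliminaries}

\subsection{Quivers}

A word is a sequence $\tw = (\beta_1, \ldots, \beta_r)$ of simple roots, not necessarily reduced. It defines the Schubert variety $X(\tw) := P_{\beta_1} \cdots P_{\beta_r} P/P$. We use the quiver of \cite{Per07}. Its vertices are $1, \ldots, r$, and $i$ has color $\beta_i$. The successor $s(i)$ is the next vertex of the same color, and we set $s(i) = r+1$ if there is none. The arrows leaving $i$ end in the vertices of
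$$J(i) := \{ j \mid i < j < s(i), \ \langle \beta_i^\vee, \beta_j \rangle \neq 0 \}.$$
We call $i$ \textbf{inner} if $s(i) \leq r$ or $\beta_i \in S_P$, and \textbf{outer} otherwise.

\begin{defi}
\label{admissible}
\begin{enumerate}
\item A word is \textbf{alternating} if, for each inner vertex $i$, the vertices in $J(i)$ have pairwise distinct colors.
\item A reduced word for $w \in W^P$ is \textbf{admissible} if it is a subword of an alternating word $\tu$ with $X(\tu) = X(w)$.
\end{enumerate}
\end{defi}

Any word $\tu$ with $X(\tu) = X(w)$ contains a reduced word for $w$. Hence the Schubert varieties with an admissible word are exactly the $X(\tu)$ with $\tu$ alternating. These notions depend only on the Coxeter system and on $S_P$.

\begin{prop}
\label{families}
An element $w \in W^P$ has an admissible reduced word in each of the following cases.
\begin{enumerate}
\item The group is of type $A$ and $w$ is $321$-avoiding.
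\item The coset $wW_P$ contains the inverse of a Coxeter sortable element, or $P = B$ and $w$ is Coxeter sortable.
\item The variety $X(w)$ is minuscule or cominuscule.
\end{enumerate}
\end{prop}

\begin{proof}
(i) In a reduced word for $w$, any two occurrences of $\alpha_l$ are separated by both $\alpha_{l-1}$ and $\alpha_{l+1}$. This is the lateral convexity of \cite{BW01}. Two vertices of $J(i)$ of equal color would thus be separated by a vertex of color $\beta_i$, contrary to the definition of $s(i)$.

(ii) Fix an ordering of $S$, and let $\gamma_I$ list $I \subset S$ in this order. By definition (see \cite{Rea07}), a sortable element has a reduced word $\gamma_{I_1} \gamma_{I_2} \cdots \gamma_{I_l}$ with $I_1 \supset I_2 \supset \cdots \supset I_l$. No letter occurs twice between consecutive occurrences of another one, so this word is alternating for $P=B$. In the reversed word, moreover, no letter occurs twice after the last occurrence of another one. It is therefore alternating for every $P$.

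(iii) Passing to the dual root system if necessary, we assume that $P$ belongs to a minuscule weight $\omega$. For a reduced word of $w$ we have $\langle \beta_i^\vee, \omega - \beta_{i+1} - \cdots - \beta_r \rangle = 1$ for all $i$. For $i < r$ this gives
\begin{equation}
\label{heap}
\sum_{j \in J(i)} \langle \beta_i^\vee, \beta_j \rangle =
\begin{cases} -2 & \text{if } s(i) \leq r, \\ -1 & \text{if } s(i) = r+1. \end{cases}
\end{equation}
Let $\succ$ be the partial order generated by $i \succ j$ for $i<j$ with $\langle \beta_i^\vee, \beta_j \rangle \neq 0$. Its only minimal element is $r$. The vertices covered by $i$ and the vertices covering $s(i)$ lie in $J(i)$.

This order is ranked (see \cite{Ste01}). Indeed, if $i$ covers two vertices, then by (\ref{heap}) they form all of $J(i)$ and $s(i) \leq r$. Being incomparable, they both cover $s(i)$. Descending induction on $i$ now gives a height function $h$ with $h(r) = 0$ that increases by $1$ along each cover. The parity of $h(i)$ is that of the distance from $\beta_i$ to $\beta_r$ in the Dynkin diagram. After commuting letters, we may assume that $h$ weakly decreases along the word.

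For each $i$ with $s(i) \leq r$, insert a letter $\beta_i$ at each of the heights $h(s(i))+2, h(s(i))+4, \ldots, h(i)-2$. Call the new word $\tu$. Consecutive occurrences of a color now have heights differing by $2$. The neighboring letters between them all have the same height, hence distinct colors. If $i<r$ is the last vertex of its color, the original word has exactly one neighboring letter to its right, of height $h(i)-1$. No inserted letter is the last of its color, so the same is true in $\tu$. Thus $\tu$ is alternating.

If a letter $\beta_i$ was inserted between $i$ and $s(i)$, then the original set $J(i)$ consists of two vertices, of heights $h(i)-1$ and $h(s(i))+1$, each contributing $-1$ to (\ref{heap}). Let $v$ be the product of the original letters to the right of the inserted one. Then $\langle \beta_i^\vee, v\omega \rangle = -1+1 = 0$, so $P_{\beta_i}$ stabilizes $X(v)$. Hence $X(\tu) = X(w)$.
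\end{proof}

\subsection{Bott-Samelson Varieties}

We refer to \cite[Chapter 2]{BK05} and \cite{LT04} for the following facts. For any word $\tw$, the variety
$$\tX = \tX(\tw) := P_{\beta_1} \times^B \cdots \times^B P_{\beta_r}/B$$
is smooth and projective. It has morphisms $\theta_i: \tX \to G/B$ sending $[g_1, \ldots, g_r]$ to $g_1 \cdots g_i B$, and $\theta_r$ induces a surjection $\pi: \tX \to X(\tw)$. The conditions $g_i \in B$ define divisors $Z_i$ with simple normal crossings. The intersection $Z_J := \bigcap_{j \in J} Z_j$ is the Bott-Samelson variety of the word with the letters in $J$ omitted. We write $Z(c) := \sum c_i Z_i$. We have
\begin{equation}
\label{canonical}
-K_{\tX} = Z_1 + \cdots + Z_r + \theta_r^* L(\rho).
\end{equation}

The line bundles $\cL_i := \theta_i^* L(\omega_{\beta_i})$ form a basis of the Picard group. A class $\sum m_i \cL_i$ is globally generated if and only if all $m_i \geq 0$, and ample if and only if all $m_i > 0$. The divisor $Z_j$ has class $\theta_j^* L(\omega_{\beta_j}) + \theta_{j-1}^* L(\beta_j - \omega_{\beta_j})$. Expanding $\beta_j$ in fundamental weights gives
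\begin{equation}
\label{mu}
Z(c) \sim \sum_{i=1}^r \mu_i(c) \cL_i, \qquad
\mu_i(c) := c_i + c_{s(i)} + \sum_{j \in J(i)} \langle \beta_i^\vee, \beta_j \rangle c_j,
\end{equation}
where $c_{r+1} := 0$.

Let $\mathcal{A}$ be the ample line bundle on $G/P$ of weight $\sum_{\beta \notin S_P} \omega_\beta$. Then $\pi^* \mathcal{A}$ is the sum of the $\cL_i$ over the outer vertices. We call $\sum m_i \cL_i$ \textbf{relatively nef} if $m_i \geq 0$ for all inner $i$. Equivalently, it becomes globally generated after adding a large multiple of $\pi^* \mathcal{A}$. Such a line bundle is generated by its direct image under $\pi$, and it remains relatively nef on the Bott-Samelson variety of any subword.

\subsection{Polytopes and Orbit Closures}
\label{polytopes}

Now let $\tw$ be a reduced word for $w \in W^P$ and put $X = X(w)$. Then $\pi$ identifies $\tX \setminus \bigcup Z_i$ with the open cell $\Omega \cong \mathbb{A}^r$. Let $\Gamma$ be the set of those $i$ for which omitting the $i$-th letter leaves a reduced word of an element of $W^P$. The $D_i := \pi(Z_i)$ with $i \in \Gamma$ are the Schubert divisors. They form a basis of $\operatorname{Cl}(X)$, and the other $Z_i$ are contracted. We write $D(a) := \sum_{i \in \Gamma} a_i D_i$ and view $\R^\Gamma$ as a coordinate subspace of $\R^r$.

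The extremal weight section of $\mathcal{A}|_X$ vanishes exactly on $X \setminus \Omega$. Its divisor is $D(e|_\Gamma)$ and pulls back to $Z(e)$, for a vector $e$ of positive integers. The number $\mu_i(e)$ is $0$ for inner $i$ and $1$ for outer $i$.

\begin{defi}
For $a \in \R^\Gamma$ and $n \in \R^r_{\geq 0}$ we set
\begin{align*}
\Pi(a) &:= \{ c \in \R^r \mid \mu_i(c) \geq 0 \text{ for all inner } i, \ c_i \leq a_i \text{ for all } i \in \Gamma \}, \\
F(n) &:= \R^\Gamma_{\geq 0} \cap \Big( n + \sum_{i \text{ inner}} \R_{\geq 0} \, \mu_i \Big).
\end{align*}
\end{defi}

A vertex of $\Pi(a)$ is called maximal if it is a maximal element of $\Pi(a)$ for the coordinatewise order.

\begin{lem}
\label{duality}
The polyhedron $\Pi(a)$ is nonempty and bounded above, and $F(n)$ is a nonempty polytope. We have
$$\varphi(a,n) := \max_{c \in \Pi(a)} n \cdot c = \min_{m \in F(n)} a \cdot m,$$
and the maximum is attained at a maximal vertex.
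\end{lem}

\begin{proof}
If $c \in \Pi(0)$ is integral, then $\cO(Z(c))$ is generated by its direct image, which is contained in $\cO_X$. Thus $c \leq 0$. As $\Pi(0)$ is a rational cone, all of its points are $\leq 0$. For large $N$ we have $-Ne \in \Pi(a) \subset Ne + \Pi(0)$, which proves the first claim. Linear programming duality gives $F(n) \neq \emptyset$ and the formula. Every $m \in F(n)$ satisfies $m \cdot e = n \cdot e$, so $F(n)$ is bounded. The last claim is clear if all $n_i > 0$, and it follows in general by continuity.
\end{proof}

\begin{defi}
Let $\Delta \subset \R^r_{\geq 0}$ be the standard simplex. We define
$$\Sigma(\tw) := \int_\Delta F(n) \, dn \subset \R^\Gamma.$$
This is the convex body on which the minimum of each $a \in \R^\Gamma$ equals $\int_\Delta \varphi(a,n) \, dn$.
\end{defi}

Up to scaling, $\Sigma(\tw)$ is the fiber polytope of the projection of $\{(m,n) \mid n \in \Delta, \ m \in F(n)\}$ to $\Delta$. By \cite{BS92} it is a positive Minkowski combination of finitely many $F(n)$. Hence it is a polytope with rational inner normal fan. Let $\sigma(a)$ be the smallest closed cone of this fan containing $a$. The function $\varphi$ is superadditive in $a$ and continuous in $n$. Therefore
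\begin{equation}
\label{additive}
a, b \in \sigma(a+b) \iff \varphi(a+b,n) = \varphi(a,n) + \varphi(b,n) \text{ for all } n \geq 0.
\end{equation}
In other words, the normal fan of $\Sigma(\tw)$ is the common refinement of the normal fans of all $F(n)$.

We call $a$ \textbf{divisible} if $a$ and all vertices of $\Pi(a)$ are integral. Every rational $a$ has a divisible positive multiple. Adding $e|_\Gamma$ to $a$ translates $\Pi(a)$ by $e$.

\begin{defi}
\label{orbit}
Let $a \in \Q^\Gamma$. Scale $a$ by a positive integer and add a multiple of $e|_\Gamma$, so that $a$ is divisible and $\mu_i(c) \geq 0$ for all $i$ and all vertices $c$ of $\Pi(a)$. Let $y_i \in V(\omega_{\beta_i})$ be a nonzero vector of weight $s_{\beta_1} \cdots s_{\beta_i} \omega_{\beta_i}$, and put
$$y_c := \bigotimes_{i=1}^r y_i^{\otimes \mu_i(c)} \in V_c := \bigotimes_{i=1}^r V(\omega_{\beta_i})^{\otimes \mu_i(c)}.$$
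We define $\hX(a)$ as the normalization of
$$\overline{U \cdot \big( wP, [\textstyle\sum_c y_c] \big)} \subset X(w) \times \mathbb{P}\big( \textstyle\bigoplus_c V_c \big),$$
where $c$ runs through the maximal vertices of $\Pi(a)$.
\end{defi}

For admissible words, Lemma \ref{blowup} will show that the choices do not matter.

\section{Sections of Weil Divisors}

The goal of this section is the following description of the divisorial sheaves on $X = X(w)$.

\begin{thm}
\label{sections}
Let $\tw$ be an admissible reduced word for $w$ and $a \in \Z^\Gamma$. Then, as subsheaves of $k(X)$,
$$\cO_X(D(a)) = \sum_{c \in \Pi(a) \cap \Z^r} \pi_* \cO_{\tX}(Z(c)).$$
\end{thm}

We begin with two lemmas that hold for arbitrary words. The curves in the first one are the generators of the Mori cone found in \cite[Section 2]{Per07}.

\begin{lem}
\label{curves}
If $m_i < 0$, then every section of $\sum m_j \cL_j$ vanishes on $Z_{J(i)}$.
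\end{lem}

\begin{proof}
Every point of $Z_{J(i)}$ can be written as $[g_1, \ldots, g_r]$ with $g_j \in G_{\beta_j}$ for all $j$ and $g_j = 1$ for $j \in J(i)$. Then $G_{\beta_i}$ commutes with $g_j$ for $i < j < s(i)$. Hence
$$g \mapsto [g_1, \ldots, g_i g, \ldots, g^{-1} g_{s(i)}, \ldots, g_r]$$
defines a morphism from $G_{\beta_i}/(G_{\beta_i} \cap B) \cong \mathbb{P}^1$ to $\tX$ whose image contains the given point. If $s(i) = r+1$, only the $i$-th entry is changed. The map to $G/P^{\beta_j}$ induced by $\theta_j$ is constant on this curve for $j \neq i$, and nonconstant for $j = i$. So our line bundle has negative degree on the curve.
\end{proof}

\begin{lem}
\label{ideal}
Let $I \subset [1,r]$ be an interval, and let $J \subset I$ consist of vertices whose colors occur only once in $I$. For every divisor $E$ on $\tX$, the sections of $\cO(E)$ vanishing on $Z_J$ are exactly the elements of $\sum_{j \in J} H^0(E - Z_j)$.
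\end{lem}

\begin{proof}
We may assume $J \neq \emptyset$. The claim is that
$$\bigoplus_{j \in J} H^0(\tX, \cO(E - Z_j)) \to H^0(\tX, \cO(E)) \to H^0(Z_J, \cO(E))$$
is exact. These varieties, line bundles and maps are defined over $\Z$. After inverting a suitable integer, the three modules commute with base change and the two maps have constant rank. So it suffices to treat characteristic $p > 0$.

Let $t_i$ be the canonical section of $\cO(Z_i)$. Let $\eta$ be the pullback under $\theta_r$ of a section of $L(\rho)$ that does not vanish at the base point of $G/B$. Put $g := \eta \prod_{i \notin J} t_i$.

\emph{Step 1. The open set $\{g \neq 0\}$ is affine.} List the vertices so that those of $I$ come first and every initial segment is an interval. Choose integers $c_i$ in this order, with $c_i = 0$ for $i \in J$, and with $c_i$ greater than three times the sum of the previous ones for $i \notin J$. Suppose that $s(i) \leq r$. The vertex of $[i, s(i)]$ listed last is one of the two endpoints. It is not in $J$, since otherwise both endpoints would lie in $I$, and they have the same color. Hence $\mu_i(c) > 0$. The class of $\operatorname{div}(\eta)$ is the sum of the $\cL_i$ with $s(i) = r+1$. Thus $Z(c) + N \operatorname{div}(\eta)$ is ample for large $N$. It is effective with support $\{g = 0\}$.

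\emph{Step 2. If $f$ is a section of a line bundle and $gf$ has the form $\sum_{j \in J} t_j f_j$ with global sections $f_j$, then so does $f$.} By (\ref{canonical}), $\zeta := g \prod_{j \in J} t_j$ is a section of $-K_{\tX}$. The $Z_i$ meet transversally in a point where $\eta$ is nonzero. By the criterion of Mehta and Ramanathan \cite[Proposition 1.3.11]{BK05}, $\zeta^{p-1}$ is a Frobenius splitting after rescaling $\eta$. This means that the trace maps
$$\tau: H^0(pE' + (1-p)K_{\tX}) \to H^0(E'),$$
which are additive and satisfy $\tau(x^p y) = x \tau(y)$, send $\zeta^{p-1}$ to $1$. We have
$$\zeta^{p-1} f^p = \Big( \prod_{j \in J} t_j \Big)^{p-1} g^{p-2} f^{p-1} \sum_{j \in J} t_j f_j = \sum_{j \in J} t_j^p f'_j$$
for suitable global sections $f_j'$. Applying $\tau$ gives $f = \sum_{j \in J} t_j \tau(f'_j)$.

Now let $f \in H^0(E)$ vanish on $Z_J$. The $t_j$ generate the ideal sheaf of $Z_J$. By Step 1, $g^N f = \sum_{j \in J} t_j f_j$ for some $N$ and some global sections $f_j$. We conclude by applying Step 2 repeatedly.
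\end{proof}

\begin{prop}
\label{generation}
Let $\tu$ be an alternating word and $E$ a divisor on $\tX(\tu)$. Then $H^0(E)$ is the sum of the subspaces $H^0(E - Z(m))$, where $m \geq 0$ is integral and $E - Z(m)$ is relatively nef.
\end{prop}

\begin{proof}
We use induction on the degree of $E$ with respect to an ample class. In negative degree there are no sections, and for relatively nef $E$ there is nothing to prove. Otherwise, the coefficient of $\cL_i$ in $E$ is negative for some inner $i$. By Lemma \ref{curves}, all sections vanish on $Z_{J(i)}$. Since the word is alternating, Lemma \ref{ideal} applies to $J(i) \subset [i+1, s(i)-1]$. It gives $H^0(E) = \sum_{j \in J(i)} H^0(E - Z_j)$, and each $E - Z_j$ has smaller degree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sections}]
The right side is contained in the left side because $X$ is normal. Adding $e|_\Gamma$ to $a$ twists both sides by $\mathcal{A}$. So we may assume that $\cO_X(D(a))$ is globally generated, and it is enough to decompose a global section $f \in k(X)$.

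Choose an alternating word $\tu$ containing $\tw$ with $X(\tu) = X$. Then $\tX = \tX(\tw)$ is the intersection in $\tX(\tu)$ of the divisors belonging to the inserted letters, and $\pi$ extends to $\pi': \tX(\tu) \to X$. Pull back $D(a)$ over the smooth locus of $X$. Extend the result to a divisor $E$ on $\tX(\tu)$, taking the coefficients over the singular locus so large that $f \circ \pi' \in H^0(E)$. The support of $E$ lies over $X \setminus \Omega$. Hence $E$ restricts to a divisor $Z(b)$ on $\tX$, and $b|_\Gamma = a$.

By Proposition \ref{generation}, we can write $f \circ \pi' = \sum_m f_m$ with $m \geq 0$, $f_m \in H^0(E - Z(m))$ and $E - Z(m)$ relatively nef. Restrict this equation to $\tX$. If $m$ is positive at an inserted letter, then $f_m$ restricts to zero. Otherwise it restricts to a section of the relatively nef divisor $Z(b-m)$, and $b - m \in \Pi(a)$.
\end{proof}

\section{$\Q$-Factorializations}

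We can now state and prove the classification in full.

\begin{thm}
\label{main}
Let $\tw$ be an admissible reduced word for $w \in W^P$, and let $a, b \in \Q^\Gamma$.
\begin{enumerate}
\item The morphism $\hX(a) \to X(w)$ is the unique small modification on which $D(a)$ is $\Q$-Cartier and relatively ample. Every small modification has this form.
\item There is a morphism $\hX(a) \to \hX(b)$ over $X(w)$ if and only if $b \in \sigma(a)$.
\item The variety $\hX(a)$ is $\Q$-factorial if and only if $\sigma(a)$ has full dimension.
\end{enumerate}
In particular, the small modifications of $X(w)$ are in bijection with the nonempty faces of $\Sigma(\tw)$, and the $\Q$-factorializations are in bijection with its vertices.
\end{thm}

We write $X = X(w)$ and $\cF(a) := \cO_X(D(a))$. By a divisorial valuation $\nu$ we mean a positive integer multiple of the order of vanishing along a prime divisor on a normal birational model of $X$. It can be evaluated on fractional ideal sheaves and $\Q$-Cartier divisors of any projective birational model. Two fractional ideal sheaves on $X$ with the same values for all $\nu$ have the same integral closure, hence the same normalized blow-up. We put
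$$n(\nu) := (\nu(Z_1), \ldots, \nu(Z_r)).$$
As the $Z_i$ meet transversally in a point, monomial valuations realize every nonzero vector of $\Z^r_{\geq 0}$ in this way.

\begin{lem}
\label{blowup}
Let $\tw$ be admissible and $a$ divisible. Then
\begin{equation}
\label{order}
\nu(\cF(a)) = -\varphi(a, n(\nu))
\end{equation}
for all divisorial valuations $\nu$. The variety $\hX(a)$ is the normalized blow-up of $\cF(a)$. It is the unique small modification on which $D(a)$ is $\Q$-Cartier and relatively ample.
\end{lem}

\begin{proof}
For integral $c \in \Pi(a)$ the sheaf $\cO(Z(c))$ is generated by its direct image, so $\nu(\pi_* \cO(Z(c))) = -n(\nu) \cdot c$. Since the vertices of $\Pi(a)$ are integral, (\ref{order}) follows from Theorem \ref{sections}.

By (\ref{order}), the sheaves $\cF(la)$ and $\cF(a)^l$ have the same integral closure for $l \geq 1$. The first is integrally closed, being defined by valuations. Thus $\bigoplus_{l \geq 0} \cF(la)$ is the normalization of the Rees algebra of $\cF(a)$, and in particular finitely generated. By \cite[Lemma 6.2]{KM98}, whose proof is valid in any characteristic, its $\operatorname{Proj}$ is the unique small modification on which $D(a)$ is $\Q$-Cartier and relatively ample.

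This modification is unchanged by scaling $a$ or adding $e|_\Gamma$, so we may take $a$ as in Definition \ref{orbit}. Let $c$ be a maximal vertex. By (\ref{mu}), the maps $\theta_i$ define a morphism $\tX \to \mathbb{P}(V_c)$ under which $\cO(1)$ pulls back to $\cO(Z(c))$. Over $\Omega$, the map $uwP \mapsto u y_c$ is a nowhere vanishing section of the tautological line bundle. All units on $\Omega$ are constant, so up to a scalar this is the rational section $1$ of $\cO(-Z(c))$. Hence the coordinates of $u y_c$, viewed as rational functions, generate $\cO(Z(c))$.

Let $\mathcal{G}$ be the fractional ideal sheaf on $X$ generated by these functions, for all maximal vertices $c$. Its blow-up is the orbit closure in Definition \ref{orbit}. By Lemma \ref{duality},
$$\nu(\mathcal{G}) = -\max_c \, n(\nu) \cdot c = \nu(\cF(a))$$
for all $\nu$. So the two normalized blow-ups agree.
\end{proof}

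If $a$ is rational and $l$ is sufficiently divisible, then $\cF(la)$ generates the line bundle of $D(la)$ on $\hX(a)$. Therefore
\begin{equation}
\label{ample}
\nu(D(a)) = \varphi(a, n(\nu)), \quad \text{where } D(a) \text{ is taken on } \hX(a).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Every small modification has a relatively ample divisor, and this is linearly equivalent to some $D(a)$. So (i) follows from Lemma \ref{blowup}.

Assume $b \in \sigma(a)$. As $a$ is in the relative interior of $\sigma(a)$, we have $Na = b + b'$ with $b' \in \sigma(a)$ for large $N$. After scaling, all these vectors are divisible. By (\ref{additive}) and (\ref{order}), the normalized blow-up of $\cF(b) \cF(b')$ is $\hX(Na) = \hX(a)$. If a product of two fractional ideal sheaves is invertible, then so are both factors. Thus $\cF(b)$ generates an invertible sheaf on $\hX(a)$, which gives a morphism $\hX(a) \to \hX(b)$. As $\hX(a) \to X$ contracts no divisor, this also shows that $D(b)$ is $\Q$-Cartier on $\hX(a)$.

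Conversely, suppose that there is a morphism $\hX(a) \to \hX(b)$ over $X$. Then $D(b)$ on $\hX(a)$ is the pullback of $D(b)$ on $\hX(b)$. For large $N$, the divisor $D(Na-b)$ is relatively ample on $\hX(a)$, so $\hX(Na-b) = \hX(a)$. By (\ref{ample}),
$$\varphi(Na, n) = \varphi(b,n) + \varphi(Na-b, n)$$
for all $n = n(\nu)$. By homogeneity and continuity this holds for all $n \geq 0$. Now (\ref{additive}) gives $b \in \sigma(a)$, which proves (ii).

If $\sigma(a)$ has full dimension, the $\Q$-Cartier divisors $D(b)$ with rational $b \in \sigma(a)$ span the rational class group of $\hX(a)$. If $\hX(a)$ is $\Q$-factorial, then $D(b)$ is relatively ample on it for all rational $b$ near $a$. These $b$ lie in $\sigma(a)$ by (i) and (ii). This proves (iii).
\end{proof}

\begin{ex}
\label{minuscule}
Let $X(w)$ be minuscule. Then $\Gamma$ is the set of peaks, that is, of maximal vertices for $\succ$. By (\ref{heap}), each $\mu_i$ with $i<r$ is either $c_i - c_j$ with $J(i) = \{j\}$, or $c_i + c_{s(i)} - c_j - c_{j'}$ with $J(i) = \{j, j'\}$, where $j = j'$ is allowed. Descending induction shows that every $c \in \Pi(a)$ satisfies $c_i \geq c_j$ for $i \succeq j$. Hence $c \leq c^a$, where
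$$c^a_j := \min \{ a_i \mid i \in \Gamma, \ i \succeq j \}.$$
The vertices covering $s(i)$ lie in $J(i)$, so $c^a_{s(i)} = \min(c^a_j, c^a_{j'})$. It follows that $\mu_i(c^a) = c^a_i - \max_{j \in J(i)} c^a_j \geq 0$ for $i<r$. Thus $c^a$ is the only maximal vertex of $\Pi(a)$.

Consequently, $\hX(a)$ is the normalized image of $\tX$ in $\prod G/P^{\beta_i}$, where $i$ runs through the minimal vertices of the level sets of $c^a$. If the $a_i$ are distinct, this is the variety attached in \cite{Per07, Sch15} to the ordering of the peaks by decreasing $a_i$. In the cominuscule case, the substitution $c_i = c_i'/|\beta_i|^2$ turns the inequalities into those of the dual root system. This recovers the main theorem of \cite{Sch15}.

In the minuscule case we also see that $\Sigma(\tw)$ is a dilate of the Minkowski sum over $j$ of the simplices $\operatorname{conv}\{\varepsilon_i \mid i \in \Gamma, \ i \succeq j\}$. In a Grassmannian the index sets are the intervals of consecutive peaks, so the sum is an associahedron (see \cite[Section 8]{Pos09}). With $l$ peaks there are exactly $\frac{1}{l+1}\binom{2l}{l}$ $\Q$-factorializations.
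\end{ex}

\begin{ex}
\label{D4}
Theorem \ref{main} fails without admissibility. Take $P = B$ and $\tw = (\alpha_1, \alpha_2, \alpha_3, \alpha_4, \alpha_2, \alpha_1)$ in type $D_4$, where $\alpha_2$ is the central node. All vertices lie in $\Gamma$, so $\pi$ is a small modification. The inner vertices give
$$\mu_1(c) = c_1 + c_6 - c_2 - c_5, \qquad \mu_2(c) = c_2 + c_5 - c_3 - c_4.$$
Consider the cone on which $a_1 + a_6 \leq \min(a_2 + a_5, a_3 + a_4)$. There the maximal elements of $\Pi(a)$ are the $c \leq a$ with $c_1 + c_6 = c_2 + c_5 = c_3 + c_4 = a_1 + a_6$. They form a product of two segments whose endpoints are linear in $a$. So $\varphi$ is linear in $a$ on this cone, and its interior points $a = 2\varepsilon_2 + \varepsilon_3$ and $b = \varepsilon_2 + 2\varepsilon_3$ satisfy $\sigma(a) = \sigma(b)$.

The fiber of $\pi$ over $s_{\alpha_1} s_{\alpha_2} s_{\alpha_1} B$ lies in $Z_3 \cap Z_4$, which is a $\mathbb{P}^1$-bundle over $\tX(\alpha_1, \alpha_2, \alpha_1)$. It is one fiber $C$ of this bundle, and $Z(c) \cdot C = \mu_2(c)$. Since $Z(a) \cdot C = 1$, a small modification on which $D(a)$ is relatively ample agrees with $\tX$ over a neighborhood of that point. Since $Z(b) \cdot C = -1$, the divisor $D(b)$ is not relatively ample on it.
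\end{ex}

\section{Rectangular Quivers}

In this section $G = SL_{p+q}$ and $P = B$. Give the cell $(i,j)$ of a $p \times q$ array the color $\alpha_{q+i-j}$. Reading the array row by row gives a reduced word $\tw_{p,q}$ for the $321$-avoiding permutation $w_{p,q}$, unique up to commuting letters. Undoing any of the $pq$ inversions lowers the length by one. So all vertices lie in $\Gamma$, and the Bott-Samelson resolution is itself a $\Q$-factorialization.

\begin{thm}
\label{rect}
\begin{enumerate}
\item The variety $X(w_{2,q})$ has exactly $q!$ $\Q$-factorializations. Only one of them is dominated by a Bott-Samelson resolution.
\item Up to affine isomorphism, every rational polytope is a Minkowski summand of a face of $\Sigma(\tw_{q,q})$ for some $q$.
\item For every $d \geq 1$, some $X(w_{q,q})$ has a $\Q$-factorialization on which a Schubert divisor has Cartier index divisible by $d$.
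\end{enumerate}
\end{thm}

By (i), the variety $\tX(\tw_{2,2})$ has movable divisors that are not nef. Hence Theorem A of the preprint \cite{MSS17} does not hold in the generality stated there.

The inner vertices are the $(i,j)$ with $i < p$ and $j < q$, and
$$\mu_{ij}(c) = c_{ij} + c_{i+1,j+1} - c_{i,j+1} - c_{i+1,j}.$$
These $\mu_{ij}$ form a basis of the space of matrices with zero row and column sums. The dual basis consists of the corner sums $H_{ij}(m) := \sum_{i' \leq i, \, j' \leq j} m_{i'j'}$. So $F(n)$ is the set of nonnegative matrices $m$ with the same row and column sums as $n$ and with $H_{ij}(m) \geq H_{ij}(n)$ for all $i,j$. For doubly stochastic matrices these inequalities define the Bruhat order studied in \cite{BDF16}.

\begin{lem}
\label{face}
Let $\mathcal{T}$ be the polytope of nonnegative $q \times q$ matrices with prescribed row sums, column sums and values $H_{11}, \ldots, H_{qq}$. If these numbers are integers and $\mathcal{T} \neq \emptyset$, then $\mathcal{T}$ is a face of $F(n)$ for an integral matrix $n \geq 0$.
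\end{lem}

\begin{proof}
The integers $f_l := \sum_{i \leq l < j} m_{ij}$, for $0 \leq l \leq q$, do not depend on $m \in \mathcal{T}$. For $i < j$, let $n_{ij}$ count the positive integers $y$ such that $[i, j-1]$ is a maximal interval in $\{l \mid f_l \geq y\}$. For $i \leq j$ and $m \in \mathcal{T}$ we get
\begin{equation}
\label{corner}
\sum_{i' \leq i, \, j' > j} n_{i'j'} = \min(f_i, \ldots, f_j) \geq \sum_{i' \leq i, \, j' > j} m_{i'j'},
\end{equation}
with equality if $i = j$. Above the diagonal, the entries of $n$ in row $l$ add up to $\max(f_l - f_{l-1}, 0)$, and those in column $l$ add up to $\max(f_{l-1} - f_l, 0)$. The two corresponding sums for $m$ are nonnegative with difference $f_l - f_{l-1}$. So they exceed those for $n$ by the same nonnegative amount.

Define the entries below the diagonal by the transposed construction. Then there are integers $n_{ll} \geq 0$ that give $n$ the prescribed row and column sums. By (\ref{corner}) and its transpose, $H_{ij}(m) \geq H_{ij}(n)$ for all $m \in \mathcal{T}$, with equality for $i = j$. Thus $\mathcal{T}$ is the face of $F(n)$ defined by these equalities.
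\end{proof}

The proof of (ii) encodes a linear system as a two-commodity flow, an idea we take from \cite{Ita78} and \cite{DO06}.

\begin{proof}[Proof of Theorem \ref{rect}]
(i) A matrix in $F(n)$ is determined by its first row $x$. The sum of the $x_j$ is fixed, and the remaining conditions bound the $x_j$ and the partial sums $x_1 + \cdots + x_l$. So every edge of $F(n)$ is parallel to some $\varepsilon_i - \varepsilon_j$. If $i<j$ and $n$ has entries $1$ at $(1,j)$ and $(2,i)$ and $0$ elsewhere, then $F(n)$ is the segment from $\varepsilon_i$ to $\varepsilon_j$. Hence the normal fan of $\Sigma(\tw_{2,q})$ is given by the braid arrangement, which has $q!$ chambers. A small projective birational morphism onto a normal $\Q$-factorial variety is an isomorphism, so $\tX(\tw_{2,q})$ dominates no other $\Q$-factorialization.

(ii) Up to affine isomorphism, write the polytope as $K = \{x \geq 0 \mid Mx = b\}$ with $M$ and $b$ integral. Let $\kappa$ be a positive integer bounding all coordinates. Introduce enough copies of each $x_j$ and of $\kappa - x_j$ as new variables, and require any copy of the first and any copy of the second to add up to $\kappa$. Each original equation can then be written as a sum of distinct variables equal to an integer. So we may assume that $M$ has entries in $\{0,1\}$ and no zero column.

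We build an ordered set of $q$ nodes in three consecutive groups. The first has a node $\mathsf{s}_i$ for each row $i$ of $M$ and a node $\mathsf{t}'_j$ for each column $j$. The second consists of the pairs $(i,j)$ with $M_{ij} = 1$. The third has nodes $\mathsf{t}_i$ and $\mathsf{s}'_j$. We read a $q \times q$ matrix as a weighting of the arcs between the nodes. Row sums are outflows, column sums are inflows, and $H_{ll} - H_{l-1,l-1}$ is the total weight of the arcs whose larger end is $l$. To $x \in K$ we assign the matrix with
\begin{itemize}
\item weight $x_j$ on the arcs $\mathsf{s}_i \to (i,j) \to \mathsf{t}_i$ and on the arc $\mathsf{s}'_j \to \mathsf{t}'_j$,
\item weight $\kappa - x_j$ on the arcs of the decreasing path from $\mathsf{s}'_j$ through all the nodes $(i,j)$ to $\mathsf{t}'_j$,
\end{itemize}
and weight zero elsewhere. Its row sums, column sums and values $H_{ll}$ are integers independent of $x$. They define a polytope $\mathcal{T}$ as in Lemma \ref{face}.

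Conversely, let a matrix in $\mathcal{T}$ be supported on the listed arcs. At a node $(i,j)$, let $\xi, \xi'$ be the weights of the incoming and outgoing increasing arcs, and $\delta, \delta'$ those of the incoming and outgoing decreasing arcs. Then $\xi + \delta = \xi' + \delta' = \xi + \delta' = \kappa$. Hence $\delta = \delta'$ and $\xi = \xi' = \kappa - \delta$. The matrix therefore has the form above, with $x_j$ the weight of $\mathsf{s}'_j \to \mathsf{t}'_j$, and the outflows at the $\mathsf{s}_i$ give $Mx = b$.

So $K$ is affinely isomorphic to a face of $\mathcal{T}$, and hence to a face of $F(n)$ for an integral $n$. The normal fan of $\Sigma(\tw_{q,q})$ refines that of $F(n)$, so a dilate of $F(n)$ is a Minkowski summand of $\Sigma(\tw_{q,q})$. Passing to faces proves the claim.

(iii) Apply this construction to $K = \{x \geq 0 \mid dx = 1\}$. We obtain an integral $n$ and a vertex $m$ of $F(n)$ with an entry $m_{ij} = 1/d$. Choose a maximal cone $\sigma$ of the normal fan of $\Sigma(\tw_{q,q})$ inside the normal cone of $m$, and a divisorial valuation $\nu$ with $n(\nu) = n$. On the $\Q$-factorialization belonging to $\sigma$, equation (\ref{ample}) gives $\nu(D(a)) = a \cdot m$ for all rational $a$ in the interior of $\sigma$. Both sides are linear in $a$, so $\nu(D_{ij}) = 1/d$. Since $\nu$ is integral on Cartier divisors, $d$ divides the Cartier index of $D_{ij}$.
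\end{proof}

\end{document}
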